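\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\Ot{\mathcal O}
\def\Qb{\overline{\Q}_p}
\def\Qu{\breve{\Q}_p}
\def\Fb{\overline{\mathbb F}_p}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\title{The Eigencurve is Quantitatively Proper.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $N$ be prime to $p$. The eigencurve $\E_N$ of
\cite{CM,Buz} parametrizes the overconvergent eigenforms of tame level $N$
and finite slope. Coleman and Mazur asked whether a family of such forms over
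a punctured disc can acquire infinite slope at the puncture. Buzzard and
Calegari \cite{BC} showed that it cannot when $p=2$ and $N=1$, and called
this property \emph{properness}. Calegari \cite{Cal} treated integral
weights, Diao and Liu \cite{DL} proved properness for all $p$ and $N$, and Ye
\cite{Ye} gave a second proof. For Hilbert modular analogues see
\cite{Hat,Zhu}. These statements are qualitative. Since a punctured disc is
an annulus of infinite modulus, there is a finer question behind them:

\begin{quote}
How long can an annulus in the eigencurve be, if the slope is not constant
along it?
\end{quote}

Suppose that the annulus $a\le v(z)\le b$ maps to $\E_N$. The slope at $z$ is
$h_0+mv(z)$ for some integer $m$. Slopes are non-negative, so if $m\ne0$ and
$H$ is the largest slope then $b-a\le H/|m|$. A hole in the eigencurve would
produce annuli which attain this trivial bound asymptotically. We prove
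(Theorem~\ref{annulus}) that
\begin{equation}\label{intro}
b-a\le\Bigl(1-\frac1p\Bigr)\frac{H}{|m|}+O\bigl(\log(H+2)\bigr).
\end{equation}
The implied constant depends only on $p$, and not on the tame level or the
weights. Properness is an immediate consequence.

In fact no family is needed. Our main result (Theorem~\ref{main}) concerns two
eigenforms, of arbitrary weights and tame levels, with slopes $h,h'\le H$. If
they are congruent modulo $p^M$, where $M\gg_p\log(H+2)$, then $h=h'$ unless
their weights are close to an integer $k\ge2$ and
\begin{equation}\label{intro2}
\text{either}\quad h+h'=k-1,\qquad\text{or}\quad
\frac1p<\frac h{h'}<p\quad\text{and}\quad|h-h'|<\frac{p-1}{p+1}(k-1).
\end{equation}
The first exception is the one exhibited by the two refinements of a
classical form. There is also a version of \eqref{intro} for families of
$d$-dimensional local Galois representations, with $p^{d-1}$ in place of $p$
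(Theorem~\ref{rankd}).

These bounds are sharp in the following senses. The order $\log H$ required
of $M$ is optimal for all $p$. Using the ghost theorem of Liu, Truong, Xiao
and Zhao \cite{L2}, we show that both constants in the second alternative of
\eqref{intro2} are optimal for every $p\ge11$. Under a multiplicity one
condition, which holds for example when $N=1$ and $p=17$ or $19$, we
construct annuli attaining \eqref{intro} up to $O(\log H)$. For local Galois
representations the constant $p^{d-1}$ is optimal for all $p$ and $d$. We do
not prove optimality on the eigencurve itself when $p\le7$.

The idea of the proof is the following. As in \cite{DL}, we start from the
crystalline period which Kisin \cite{Kis} attaches to an eigenform. It is a
vector of functions on a punctured disc, and the slope is the average of its
degree over one Frobenius orbit of radii. Take the periods of two congruent
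forms. At a radius where they are nearly parallel, their ratio is nearly
Galois invariant, and this forces their degrees to agree. At any other radius
their determinant is nearly a Galois eigenvector, and this forces the weight
to be nearly an integer. Frobenius changes degrees by a factor of $p$, and
this is the $p$ in \eqref{intro} and \eqref{intro2}.

\section{Definitions}

Let $v$ be the valuation on $\C_p$ with $v(p)=1$. We write $x\equiv y\bmod
p^M$ for $v(x-y)\ge M$, and $\lg$ for the real logarithm to base $p$.

An \emph{eigenform} is a $\C_p$-point of some $\E_N$. It has Hecke
eigenvalues $a_\ell$, a weight $\kappa:\Z_p^\times\to\C_p^\times$, and a slope
$v(a_p)\ge0$. Two eigenforms are \emph{congruent modulo $p^M$} if their
eigenvalues $a_\ell$ are, for all but finitely many primes $\ell$. Nothing is
assumed about $a_p$.

Let $G=\Gal(\Qb/\Q_p)$, let $I$ be its inertia group, and let
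$\chi:G\to\Gamma=\Z_p^\times$ be the cyclotomic character. Put
$\Qu=W(\Fb)[1/p]$. Let $\eps=(1,\zeta_p,\zeta_{p^2},\ldots)\in\C_p^\flat$, and
normalise the valuation of $\C_p^\flat$ by
$$v_\flat(\eps-1)=1/p.$$
For real $r>0$ put $v_r(\sum p^k[x_k])=\min_k(k+rv_\flat(x_k))$ on
$W(\Ot_{\C_p^\flat})[1/p,1/[\eps-1]]$. Let $B$ be the completion of this ring
for all the $v_r$, and $B_{[r_1,r_2]}$ its completion for those with $r_1\le
r\le r_2$. We use the following facts from \cite[Chapter~1]{FF}. Each $v_r$ is
a $G$-invariant valuation, and $v_r(\varphi x)=v_{pr}(x)$. For $0\ne x\in B$
the function $r\mapsto v_r(x)$ is finite, concave, and piecewise affine with
rational coefficients.

Let $E/\Qu$ be an extension of degree $e$ with uniformizer $\varpi$. Put
$B_E=B\otimes_{\Qu}E$, with
$v_r(\sum_{0\le i<e}x_i\varpi^i)=\min_i(v_r(x_i)+i/e)$. The group $I$ acts
$E$-linearly on $B_E$. The valuation of a vector is the minimum of the
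valuations of its entries.

Suppose that $r$ is irrational. Then the non-zero terms of a sum
$\sum\varpi^ip^k[x_{i,k}]$ have distinct valuations. So the completion
$\K$ of $B_E$ for $v_r$ is a valued field, with value group contained in
$\Q+\Q r$. If $x$ is a non-zero element of $\K$ or $\K^d$, and
$v_r(x)=a+br$ with $a,b\in\Q$, we put $\deg_rx=b$. For $x$ with entries in
$B_E$ this is the derivative of $r\mapsto v_r(x)$. We shall work on the
interval
$$J=\Bigl[\frac1{p-1},\frac p{p-1}\Bigr],$$
which has length~$1$.

\begin{df}
Let $L/\Q_p$ be finite and let $\rho:G\to\GL_d(L)$ be continuous. A
\emph{period} of $\rho$ is a non-zero row vector $f\in(B\otimes_{\Q_p}L)^d$
such that $gf=f\rho(g)$ for all $g\in G$, and $\varphi f=\alpha f$ for some
$\alpha\in L^\times$. Its \emph{slope} is $v(\alpha)$.
\end{df}

The existence of a period of given slope is preserved when we conjugate
$\rho$ or enlarge $L$. Put $E=L\Qu$, and write $f$ also for the image of $f$
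in $B_E^d$. Fix a lift $\sigma\in G$ of the arithmetic Frobenius. The operator
$\Phi=\varphi\sigma^{-1}$ is $\Qu$-linear, so it acts on $B_E$, and
\begin{equation}\label{Phi}
v_r(\Phi x)=v_{pr}(x),\qquad \Phi f=\alpha f\rho(\sigma)^{-1}.
\end{equation}

\begin{lemma}\label{degree}
Let $f$ be a period of slope $h$ of $\rho:G\to\GL_d(\Ot_L)$. Then $f\ne0$ in
$B_E^d$, and $v_{pr}(f)=v_r(f)+h$. Consequently
$$h=\int_J\deg_rf\,dr,\qquad
\frac h{(p-1)r}\le\deg_rf\le\frac{ph}{(p-1)r}.$$
In particular $0\le\deg_rf\le ph$ for $r\in J$.
\end{lemma}
\begin{proof}
The ring $\Qu\otimes_{\Q_p}L$ is a product of fields, one of which is $E$, and
$G$ permutes them transitively. The set of factors in which $f$ vanishes is
$G$-stable, hence empty. The functional equation follows from \eqref{Phi}. By
concavity, the derivative at $r$ is at least the slope of the chord over
$[r,pr]$ and at most that of the chord over $[r/p,r]$.
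\end{proof}

\section{Approximate eigenvectors for inertia}

Fix an irrational $r\in J$, and write $v$ and $\deg$ for $v_r$ and $\deg_r$.
Let $\delta:\Gamma\to\Ot_E^\times$ be a continuous character. We say that
$u\in\K^\times$ is a \emph{$\delta$-eigenvector to precision $M$} if
$$v\bigl(gu-\delta(\chi(g))u\bigr)\ge v(u)+M\qquad\text{for all }g\in I.$$

\begin{prop}\label{rankone}
Let $u$ be a $\delta$-eigenvector to precision $M\ge6$. Then $n=\deg u$ is an
integer, and $\delta(\gamma)\equiv\gamma^n\bmod p^{M-5}$ for all
$\gamma\in\Gamma$.
\end{prop}

The first two steps of the proof are Tate's method of normalised traces
\cite{Tate}, in the setting of \cite{CC}. The third uses the differential
operator of \cite{Ber}. We give the details because we need constants which
do not depend on $r$, $E$ or $\delta$.

\begin{proof}
Put $X_m=[\eps^{1/p^m}]-1$, $X=X_0$ and $t=\log(1+X)$. Since
$1/(p-1)<r<p/(p-1)$, we have
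\begin{equation}\label{vals}
v(X_m)=r/p^{m+1},\quad v([\eps]^p-1)=r,\quad v([\eps]^{p^2}-1)=r+1,\quad
v(t)=r-1.
\end{equation}
(The dominant term of $t$ is $\pm X^p/p$.) Let $\K_m\subset\K$ be the closure
of $E(X_m)$. It is a field of Laurent series in $X_m$, in which the non-zero
terms of a series have distinct valuations. The group $I$ acts on it through
$\Gamma$. If $v(\gamma X_m/X_m-1)\ge c>0$, then $v(\gamma y-y)\ge v(y)+c$ for
all $y\in\K_m$.

\medskip\noindent\emph{Step 1: we may take $u$ in some $\K_m$, with precision
$M-1$.} Let $F$ be the completed perfection of $\Fb((\eps-1))$. Its absolute
Galois group is $I\cap\ker\chi$, and its algebraic closure is dense in
$\C_p^\flat$. After a small perturbation, $u$ is a finite $E$-linear
combination of Teichm\"uller lifts from a finite Galois extension $F'/F$.
Choose $a\in F'$ of trace $1$. Replacing $a$ by a $p$-power root, we may assume
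$v([a])>-1$. Let $\tau$ run over $\Gal(F'/F)$ and put $s=\sum\tau[a]$. Then
$s=1+\sum_{k\ge1}p^k[s_k]$ with $v_\flat(s_k)\ge v_\flat(a)$, so $v(s)=0$. The
element $u'=s^{-1}\sum\tau([a]u)$ satisfies
$$v(u'-u)=v\Bigl(\sum\tau[a]\cdot(\tau u-u)\Bigr)\ge v(u)+M-1.$$
It lies in the field generated by $E$ and $W(\Ot_F)$, which is contained in the
closure of $\bigcup\K_m$. A second small perturbation finishes this step.

\medskip\noindent\emph{Step 2: we may take $u\in\K_0$, with precision $M-2$.}
For $m\ge1$, the elements $1,X_m,\ldots,X_m^{p-1}$ form an orthogonal basis of
$\K_m$ over $\K_{m-1}$. Hence the projections in
$$\K_m=\bigoplus_{i=0}^{p-1}(1+X_m)^i\K_{m-1}$$
lower valuations by at most $(p-1)v(X_m)<p^{-m}$. The projection to $\K_{m-1}$
commutes with $\Gamma$, and all the projections commute with
$\gamma_m=1+p^{m+1}$. For $0<i<p$ and $0\ne y\in\K_{m-1}$ we have
$$(\gamma_m-\delta(\gamma_m))\bigl((1+X_m)^iy\bigr)=(1+X_m)^i
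\Bigl(\bigl([\eps]^{pi}-\delta(\gamma_m)\bigr)y+[\eps]^{pi}(\gamma_my-y)\Bigr).$$
By \eqref{vals}, $v(\gamma_my-y)\ge v(y)+r+1-r/p^m>v(y)+r$. On the other hand
$v([\eps]^{pi}-1)=r$ is irrational, so it differs from
$v(\delta(\gamma_m)-1)$, and therefore $v([\eps]^{pi}-\delta(\gamma_m))\le r$.
Thus $\gamma_m-\delta(\gamma_m)$ raises valuations by at most $r$ on each
summand with $i\ne0$.

Now project $u$ down to $\K_0$ one level at a time. Since
$\sum_{m\ge1}p^{-m}\le1$, each discarded component has valuation at least
$v(u)+M-2-r>v(u)$. So what remains has the same valuation as $u$, and it is a
$\delta$-eigenvector to precision $M-2$.

\medskip\noindent\emph{Step 3: the case $u\in\K_0$.} Let $\gamma=1+p^2$. On
$\K_0$, the operator $\gamma-1$ raises valuations by at least $r+1-r/p>1$.
Applying it to $u$ shows that $v(\delta(\gamma)-1)>1$. So the logarithm of the
operator $\delta(\gamma)^{-1}\gamma$ converges, and it sends $u$ to an element
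of valuation at least $v(u)+M-2$. This logarithm is
$\log(1+p^2)(\nabla-w)$, where
$$\nabla=t(1+X)\frac d{dX},\qquad w=\frac{\log\delta(\gamma)}{\log(1+p^2)}\in E.$$
Put $\partial=X\,d/dX$ and $\xi=\partial t/t=X/((1+X)t)$. Then
$\partial=\xi\nabla$, and $0<v(\xi)<1$ by \eqref{vals}. We obtain
\begin{equation}\label{ode}
v(\partial u/u-w\xi)\ge M-4.
\end{equation}
For $y\in\K_0^\times$, the constant term of $\partial y/y$ is the exponent of
the dominant term of $y$, which is the integer $p\deg y$. As $\deg t=1$, the
constant term of \eqref{ode} gives $v(n-w)\ge M-5$. As $v(\partial u/u)\ge0$,
\eqref{ode} also gives $v(w)\ge-v(\xi)>-1$. So $n\in p^{-1}\Z$ has $p$-adic
valuation greater than $-1$, and is an integer.

Write $y=ut^{-n}=\sum c_jX^j$. It is an eigenvector to precision $M-2$ for
$\delta'(\gamma)=\delta(\gamma)\gamma^{-n}$, and $v(\partial y)\ge v(y)+M-5$ by
\eqref{ode}. If $\gamma\in1+p\Z_p$ then $v(\gamma X/X-1)\ge r-r/p>1/p$, and so
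$v((\gamma X/X)^j-1)\ge v(j)$ for all $j$. Hence $v(\gamma y-y)\ge v(\partial
y)$, and $\delta'(\gamma)\equiv1\bmod p^{M-5}$. Finally let $\gamma^{p-1}=1$.
The dominant term of $y$ is constant, so $v(\delta'(\gamma)-1)>0$, which forces
$\delta'(\gamma)=1$.
\end{proof}

\section{Strategy of the proof}\label{strategy}

We first prove two local statements about representations whose matrices are
congruent. In section~\ref{facts} we pass from congruent Hecke eigenvalues to
congruent matrices. The results on annuli will follow because a bounded
function on an annulus is nearly constant away from the two ends.

In this section and the next, $\rho_1,\ldots,\rho_d:G\to\GL_d(\Ot_L)$ are
congruent to one another modulo $p^M$, and $f_i$ is a period of $\rho_i$ of
slope $h_i\le H$. By local class field theory
$\det\rho_1|_I=\delta\circ\chi$ for a character $\delta$ of $\Gamma$. Put
$$\Lambda=7+\lg(dpH+1).$$
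Evaluating at $\gamma=1+p^2$, we see that for integers $n$ and $n'$
\begin{equation}\label{unique}
|n-n'|\le dpH\ \text{ and }\ \gamma^n\equiv\gamma^{n'}\bmod p^{\Lambda-5}
\text{ for all }\gamma\in\Gamma\quad\Longrightarrow\quad n=n'.
\end{equation}

\begin{theorem}\label{local2}
Let $d=2$ and $M\ge2\Lambda+1$, and suppose that $h_1\ne h_2$. There is an
integer $n$ with $1\le n\le2pH$ such that $\delta(\gamma)\equiv\gamma^n\bmod
p^{M-\Lambda-5}$ for all $\gamma$, and such that either $h_1+h_2=n$, or
$$\frac1p<\frac{h_1}{h_2}<p\quad\text{and}\quad|h_1-h_2|<\frac{p-1}{p+1}\,n.$$
\end{theorem}

\begin{theorem}\label{locald}
Let $M\ge2^{d-1}\Lambda$, and suppose that $h_{i+1}>ph_i$ for $1\le i<d$. Then
$h_1+\cdots+h_d$ is an integer.
\end{theorem}

\section{Determinants of periods}

We keep the notation of section~\ref{strategy}. The quantity
$$\theta_e(r)=v_r(f_1\wedge\cdots\wedge f_e)-\sum_{i\le e}v_r(f_i)\in[0,\infty]$$
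measures how close $f_1,\ldots,f_e$ are to being dependent at radius $r$. It is
either continuous and piecewise affine, or identically infinite. Put
$\Theta_e=(2^{e-1}-1)\Lambda$. The next lemma is in the spirit of the
logarithmic bounds of Dwork and Robba \cite{DR}.

\begin{lemma}\label{indep}
Let $r\in J$ be irrational and let $M\ge\Theta_e$. If
$\deg_rf_1,\ldots,\deg_rf_e$ are distinct, then $\theta_e(r)\le\Theta_e$.
\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=1$ being trivial. Write $v=v_r$ and
$\Theta=\Theta_{e-1}$, so that $\theta_{e-1}\le\Theta$. Suppose that
$\theta_e>\Theta_e=2\Theta+\Lambda$. If $y=\sum_{i<e}b_if_i$ with $b_i\in\K$,
then wedging $y$ with the $f_j$ for $j<e$, $j\ne i$, gives
\begin{equation}\label{cramer}
v(b_if_i)\ge v(y)-\Theta.
\end{equation}
Choose $e-1$ coordinates on which the minor of $f_1,\ldots,f_{e-1}$ has least
valuation. Choose $c_i\in\K$ so that $f'=f_e-\sum_{i<e}c_if_i$ vanishes in
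these coordinates. Then
$$v(f')=v(f_e)+\theta_e-\theta_{e-1}>v(f_e)+\Theta+\Lambda,$$
and $v(c_if_i)\ge v(f_e)-\Theta$ by \eqref{cramer}.

For $g\in I$ and $y\in\K^d$ put $g*y=g(y)\rho_1(g)^{-1}$. This is a semilinear
isometry, and $v(g*f_i-f_i)\ge v(f_i)+M$. In the identity
$$\sum_{i<e}(gc_i-c_i)f_i=(g*f_e-f_e)-(g*f'-f')-\sum_{i<e}g(c_i)(g*f_i-f_i),$$
each term on the right has valuation at least $v(f_e)+\Theta+\Lambda$. By
\eqref{cramer},
\begin{equation}\label{ci}
v\bigl((gc_i-c_i)f_i\bigr)\ge v(f_e)+\Lambda.
\end{equation}
Put $c_e=-1$. The sum $\sum_{i\le e}c_if_i=-f'$ has valuation greater than
$v(f_e)$. So there are $i\ne j$ with $v(c_if_i)=v(c_jf_j)\le v(f_e)$. By
\eqref{ci}, $c_i/c_j$ is an eigenvector for the trivial character to precision
$\Lambda$. Its degree is $\deg_rf_j-\deg_rf_i$, which is non-zero and has
absolute value at most $pH$. This contradicts Proposition~\ref{rankone} and
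\eqref{unique}.
\end{proof}

Let $W=\det(f_1,\ldots,f_d)\in B_E$, and write $\theta=\theta_d$.

\begin{lemma}\label{det}
\begin{enumerate}
\item The function $\min(\theta(r),M)$ is invariant under $r\mapsto pr$. If
$\theta(r)<M$ then $v_{pr}(W)=v_r(W)+\sum h_i$.
\item On the set of irrational $r\in J$ with $\theta(r)\le M-\Lambda$, the
degree $\deg_rW$ is a constant integer $n\in[0,dpH]$. For each such $r$ we have
$\delta(\gamma)\equiv\gamma^n\bmod p^{M-\theta(r)-5}$ for all $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the Frobenius eigenvalue of $f_i$. By \eqref{Phi}, the element
$\Phi W/\prod\alpha_i$ differs from $W\det\rho_1(\sigma)^{-1}$ by an element of
valuation at least $\sum v_r(f_i)+M$. With Lemma~\ref{degree} this gives (1).

Now let $r$ be as in (2). Part (1) gives the chords of the concave function
$v_r(W)$ over $[r/p,r]$ and $[r,pr]$, so $0\le\deg_rW\le dpH$ as in
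Lemma~\ref{degree}. For $g\in I$ we have
$v_r(gW-W\det\rho_1(g))\ge\sum v_r(f_i)+M$. So $W$ is a $\delta$-eigenvector to
precision $M-\theta(r)\ge\Lambda$. Apply Proposition~\ref{rankone} and
\eqref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locald}]
By Lemma~\ref{degree}, the degrees of the $f_i$ are distinct at every
irrational $r$. By Lemma~\ref{indep} and continuity,
$\theta\le\Theta_d\le M-\Lambda$ on $J$. Lemma~\ref{det} now gives
$\sum h_i=\int_J\deg_rW\,dr=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local2}]
Let $S=\{r\in J:\theta(r)\le\Lambda\}$. By Lemma~\ref{indep}, $f_1$ and $f_2$
have the same degree on $J\setminus S$. As $h_1\ne h_2$, the closed set $S$ has
positive measure. Lemma~\ref{det} provides an integer $n$ satisfying the
required congruence, and shows that
$$\theta'(r)=n-\deg_rf_1-\deg_rf_2$$
at all irrational $r\in J$ with $\theta(r)\le\Lambda+1$. The right hand side is
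a non-decreasing function of $r$. So $\theta$ cannot rise above $\Lambda$ and
later return to $\Lambda$ within $J$. Hence $S$ is an interval.

Suppose that $S$ contains an endpoint of $J$. By Lemma~\ref{det}(1) it contains
both, so $S=J$ and $h_1+h_2=\int_J\deg_rW\,dr=n$.

Suppose that it does not. Then $f_1$ and $f_2$ have a common degree $\nu_+$ just
inside the left end of $J$, and a common degree $\nu_-$ just inside the right
end. All their degrees on $J$ lie in $[\nu_-,\nu_+]$, and $\nu_-<\nu_+$ because
$h_1\ne h_2$. By the functional equation, their degree just beyond the right end
of $J$ is $\nu_+/p$. So concavity gives $\nu_+\le p\nu_-$. Averaging over $J$, we
find
$$\nu_-<h_i<\nu_+\le p\nu_-\qquad(i=1,2),$$
which proves the bound on $h_1/h_2$.

Let $b_i\in[\nu_-,\nu_+]$ be the average of $\deg_rf_i$ over $S$. Since
$\theta=\Lambda$ at both ends of $S$, we have $b_1+b_2=n$. Also $h_1-h_2$ is
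$b_1-b_2$ times the length of $S$, which is less than $1$. Therefore
$$|h_1-h_2|<|b_1-b_2|\le\frac{p-1}{p+1}(b_1+b_2)=\frac{p-1}{p+1}\,n.$$
In both cases $n>0$.
\end{proof}

\section{General facts about congruences and eigenforms}\label{facts}

We make no irreducibility assumption, so congruent traces need not give
congruent matrices to the same modulus. The following lemma limits the loss.
Its proof is the Brauer--Nesbitt theorem combined with a compactness argument.

\begin{lemma}\label{lattice}
There is a constant $c=c(p,d)\ge1$ with the following property. Let
$\rho_1,\ldots,\rho_d:G\to\GL_d(\overline\Z_p)$ be homomorphisms whose
characteristic polynomials at each $g\in G$ are congruent modulo $p^M$, where
$M>0$ is rational. Then they have $\GL_d(\Qb)$-conjugates which take values in
$\GL_d(\overline\Z_p)$ and are congruent modulo $p^{M/c}$.
\end{lemma}
\begin{proof}
If not, choose a counterexample with modulus $M_c$ for each $c=1,2,\ldots$, and
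take a non-principal ultraproduct. We get a valuation ring $R$ with
algebraically closed fraction field, homomorphisms $\rho_i:G^*\to\GL_d(R)$, and
an element $\pi=(p^{M_c})_c\in R$. Let $\mathfrak p=\bigcup_{e\ge1}\pi^{1/e}R$.
It is a prime ideal, and $\mathfrak pR_{\mathfrak p}=\mathfrak p$. By countable
saturation, an internal function on $G^*$ with values in $\mathfrak p$ has values
in $\pi^{1/e}R$ for a single $e$.

Let $K$ be the fraction field of the valuation ring $R/\mathfrak p$. After
conjugation by $\GL_d(R)$, each $\rho_i\bmod\mathfrak p$ is block upper
triangular, with diagonal blocks irreducible over $K$. The entries below these
blocks lie in $\varpi^dR$ for some $0\ne\varpi\in\mathfrak p$. Conjugating by a
block scalar matrix with entries $1,\varpi,\varpi^2,\ldots$ keeps $\rho_i$
integral and makes it block diagonal modulo $\mathfrak p$.

The reductions are now semisimple over $K$, with equal characteristic
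polynomials, and so they are isomorphic. Hence we can conjugate
$\rho_2,\ldots,\rho_d$ by elements of $\GL_d(R_{\mathfrak p})$ to make them
congruent to $\rho_1$ modulo $\mathfrak p$. They then have entries in $R$, and
are congruent modulo $\pi^{1/e}$ for some $e$. By \L o\'s's theorem this
contradicts the choice of the counterexample for some $c\ge e$.
\end{proof}

The $a_\ell$ and the values of $\kappa$ are functions on $\E_N$ bounded by $1$.
An eigenform defined over $\Qb$ has a two-dimensional Galois representation
$\rho$, with trace $a_\ell$ on the arithmetic Frobenius at $\ell\nmid Np$, and
with $\det\rho|_I=(\kappa\circ\chi)\chi^{-1}$. We also need the following result
of Kisin \cite[Theorem~6.3]{Kis}; for all $p$ and $N$ see \cite{Liu} and
\cite[\S4]{DL}.

\begin{theorem}\label{kisin}
For such an eigenform, $D^+_{\mathrm{cris}}(\rho^\vee|_G)^{\varphi=a_p}\ne0$.
\end{theorem}

Frobenius eigenvectors in $B^+_{\mathrm{cris}}\otimes L$ have coefficients in
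$\bigcap_n\varphi^n(B^+_{\mathrm{cris}})\subset B$. So $\rho|_G$ has a period
whose slope is that of the eigenform.

\section{There are no very long annuli in the eigencurve}

\begin{theorem}\label{main}
There is a constant $C$, depending only on $p$, with the following property.
Consider two eigenforms, of any tame levels, with weights $\kappa,\kappa'$ and
distinct slopes $h,h'\le H$. Suppose that they are congruent modulo $p^M$, where
$M\ge C\lg(H+2)$. Then there is an integer $k$ with $2\le k\le2pH+1$ such that
$$\kappa(x)\equiv\kappa'(x)\equiv x^k\bmod p^{M/C}\qquad(x\in\Z_p^\times),$$
and such that one of the following holds:
\begin{itemize}
\item[(i)] $h+h'=k-1$;
\item[(ii)] $1/p<h/h'<p$ and $|h-h'|<\frac{p-1}{p+1}(k-1)$.
\end{itemize}
\end{theorem}
\begin{proof}
On an affinoid the $\Qb$-points are dense, and the functions bounded by $1$ are
equicontinuous. So we may assume that both forms are defined over $\Qb$. By the
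Chebotarev theorem the traces of their representations are congruent modulo
$p^M$, and hence the determinants are congruent modulo $p^{M-1}$. By
Lemma~\ref{lattice} we may assume that the restrictions to $G$ are integral and
congruent modulo $p^{M'}$, where $M'=\lfloor M-1\rfloor/c$. We have
$\Lambda=O(\lg(H+2))$. So, for $C$ large enough, $M'\ge2\Lambda+1$ and
$M'-\Lambda-5\ge M/C$. Apply Theorems~\ref{kisin} and~\ref{local2}, and put
$k=n+1$.
\end{proof}

\begin{remark}\rm
A congruence of logarithmic depth is necessary, for every $p$. Take the critical
Eisenstein series of tame level $1$ and weights $4$ and $4+(p-1)p^n$, with $n$
large. They are congruent modulo $p^{n+1}$, and their slopes are $3$ and
$H=3+(p-1)p^n\le p^{n+1}$. Here (ii) fails, and (i) would make $k$ odd although
$\kappa(-1)=1$. So $M\ge\lg H$ is not enough. Compare the convergent sequences
with unbounded slope in \cite{CS}.
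\end{remark}

\begin{theorem}\label{annulus}
Let $A$ be the annulus $a\le v(z)\le b$ over $\C_p$, and let $A\to\E_N$ be a
morphism. Write the slope at $z$ as $h_0+mv(z)$, let $H$ be its maximum, and put
$M=C\lg(H+2)$. On the region $a+M\le v(z)\le b-M$, no slope is more than $p$
times another. If $m\ne0$ then
$$b-a\le\Bigl(1-\frac1p\Bigr)\frac H{|m|}+2C\lg(H+2).$$
\end{theorem}
\begin{proof}
The slope has the stated form because $a_p$ is a unit on $A$. We may assume that
$m\ne0$ and $b-a>2M$. If $\sum c_nz^n$ is bounded by $1$ on $A$, then so is each
of its terms, and so it is congruent to $c_0$ modulo $p^M$ on the given region.
Thus all the eigenforms in that region are congruent modulo $p^M$. Their slopes
are dense in the interval $[h_-,h_+]$, where
$$h_-=H-|m|(b-a)+|m|M,\qquad h_+=H-|m|M.$$
If $h_+>ph_-$, we can choose two of these slopes with $h>ph'$ and
$h+h'\notin\Z$, contradicting Theorem~\ref{main}. So $h_+\le ph_-$, which gives
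the bound on $b-a$.
\end{proof}

The ends of $A$ must be removed in the first assertion. Indeed, on the boundary
annuli of the $2$-adic eigencurve \cite{BK} the slope tends to $0$ at one end. We
can now recover the theorems of \cite{BC} and \cite{DL}.

\begin{cor}
Every morphism from the punctured closed unit disc over $\C_p$ to $\E_N$ extends
to the disc.
\end{cor}
\begin{proof}
The slope is $h_0+mv(z)$ with $m\ge0$. Taking $a=0$ and $b\to\infty$ in
Theorem~\ref{annulus} shows that $m=0$. The map to weight space is given by
bounded functions, so it extends to the disc, and its image lies in an affinoid.
The locus of slope $h_0$ in $\E_N$ above that affinoid is again affinoid. A map
from the punctured disc to an affinoid always extends.
\end{proof}

Nothing in the argument is special to dimension two.

\begin{theorem}\label{rankd}
There is a constant $C=C(p,d)$ with the following properties.
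\begin{enumerate}
\item Consider a set of $d$-dimensional representations of $G$, each with a period
of slope at most $H$, whose characteristic polynomials are congruent modulo
$p^{C\lg(H+2)}$. If the slopes are dense in $[h_-,h_+]$, then
$h_+\le p^{d-1}h_-$.
\item Let $A$ be the annulus $a\le v(z)\le b$ over a finite extension of $\Q_p$,
and let $\rho:G\to\GL_d(\Ot(A))$ be continuous. Suppose that each specialisation
$\rho_z$ has a period of slope $h_0+mv(z)\le H$, where $m\ne0$. Then
$b-a\le(1-p^{1-d})H/|m|+2C\lg(H+2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) fails, choose $d$ of the slopes with $h_{i+1}>ph_i$ and $\sum h_i\notin\Z$.
For $C$ large this contradicts Lemma~\ref{lattice} and Theorem~\ref{locald}. Part
(2) follows as in Theorem~\ref{annulus}, because the coefficients of the
characteristic polynomials are bounded by $1$ on $A$.
\end{proof}

\section{There are long families of Galois representations}

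We now show that the constant $p^{d-1}$ in Theorem~\ref{rankd}(1) is optimal for
all $p$ and $d\ge2$. It suffices to take $M=\sqrt n$ in the following proposition
and let $n\to\infty$. For $d=2$ the representations form the crystalline family
near $a_p=0$ studied in \cite{BLZ,BL}, up to twist.

\begin{prop}
Let $d\ge2$ and $\beta=(p-1)/(p^d-1)$. There is a constant $c$ with the following
property. For each integer $n\ge1$ and each $M>0$, there is a set of integral
$d$-dimensional representations of $G$, all congruent modulo $p^M$, among whose
periods occurs every rational slope in
$$[\,\beta n+M+c,\ p^{d-1}\beta n-M-c\,].$$
\end{prop}
\begin{proof}
We use two standard facts (see \cite{FF} and \cite[\S II.2]{FS}). The first is
that $\varphi^d-1:B_{[r,p^dr]}\to B_{[r,r]}$ is surjective with kernel
$\Q_{p^d}$. The second is that the Lubin--Tate period $t_d\in B$ satisfies
$\varphi^dt_d=pt_d$ and $gt_d\in\Z_{p^d}^\times t_d$ for $g\in G$, and that the
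breaks of $v_r(t_d)$ form a single orbit $r_0p^{d\Z}$.

Fix $0<i<d$ and put $r=p^{-i}r_0$. Then $t_d$ is a unit in $B_{[r,r]}$. Its
valuation is affine on $[p^{-d}r_0,r_0]$, with total increase $1$, so
$$v_r\bigl(\varphi^i(t_d)/pt_d\bigr)=-\beta_i,\qquad
\beta_i=\frac{p^{d-i}-1}{p^d-1}.$$
Let $P(T)=T^d+aT^i-p^n$ with $a\in L$. For $x=t_d^ny$ with $y\in
B_{[r,p^dr]}\otimes L$, the equation $P(\varphi)x=0$ in $B_{[r,r]}\otimes L$
reads
$$(\varphi^d-1)y+a\bigl(\varphi^i(t_d)/pt_d\bigr)^n\varphi^iy=0.$$
The operator $\varphi^d-1$ has a bounded $\Q_p$-linear right inverse. So there is
a constant $c$ such that, if $v(a)\ge\beta_in+M+c$, the solutions have an
$L$-basis $y_1,\ldots,y_d$ which is congruent modulo $p^M$ to a fixed basis
$\omega_1,\ldots,\omega_d$ of $\Z_{p^d}$. The group $G$ acts on the solutions by
the isometries $y\mapsto(gt_d/t_d)^ng(y)$. Its matrices in this basis are
therefore integral, and congruent modulo $p^M$ to those for $a=0$.

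The recurrence $P(\varphi)x=0$ extends each $x_l=t_d^ny_l$ to an element of
$B\otimes L$. If $P=(T-\alpha)Q$, then $(Q(\varphi)x_l)_l$ is a period of slope
$v(\alpha)$. It is non-zero because the matrix $(\varphi^jy_l)_{0\le j<d}$ is
congruent to the invertible matrix $(\varphi^j\omega_l)$.

Given $\alpha$, take $a=(p^n-\alpha^d)/\alpha^i$, with $i=d-1$ if $v(\alpha)\le
n/d$ and $i=1$ otherwise. Then $v(a)\ge v(\alpha)$ in the first case, and $v(a)\ge
n-v(\alpha)$ in the second. Since $\beta_{d-1}=\beta$ and
$1-\beta_1=p^{d-1}\beta$, the result follows.
\end{proof}

\section{There are long annuli in the eigencurve}

Finally we construct families of eigenforms which cross almost the whole interval
from $(k-1)/(p+1)$ to $p(k-1)/(p+1)$. This is the interval which Gouv\^ea
\cite{Gou} found the slopes of oldforms of weight $k$ to avoid, with rare
exceptions. We use the ghost series of Bergdall and Pollack \cite{BP}. The motion
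of its slopes near weight $k$ was analysed by An \cite{An}, and deep congruences
between $p$-new forms were observed by Conti and Gr\"af \cite{CG}. What we need in
addition is a parametrization of the family by $a_p$.

Let $p\ge11$ and $2\le a\le p-5$. Let $\bar r$ be the reduction of a $p$-ordinary
newform of weight $a+2$ and level $\Gamma_0(N)$, and assume that $\bar r$ is
absolutely irreducible. Such an $\bar r$ exists for each $p\ge11$: take a form of
weight $4$ and level $\ell^2$ with complex multiplication by $\Q(\sqrt{-\ell})$,
for a prime $\ell\equiv-1\bmod4p$. Let $P(w,T)$ be the characteristic power series
of $U_p$ on the $\bar r$-part of the overconvergent forms. Weight $k$ corresponds
to $w_k=\exp(p(k-2))-1$. For $j\ge1$ put
$$k_j=a+2+(p-1)(j-1),\qquad
d_j=\Bigl\lfloor\frac{j-1}{p+1}\Bigr\rfloor+
\Bigl\lfloor\frac{j-a-3}{p+1}\Bigr\rfloor+2,$$
$$m_n(j)=\max\bigl(0,\min(n-d_j,\,2j-d_j-n)\bigr),\qquad
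g_n(w)=\prod_j(w-w_{k_j})^{m_n(j)}.$$
The ghost series is $\sum g_n(w)T^n$. Fix a large $j$, and write $k=k_j$, $d=d_j$
and $D=j-d$. Put $c(j')=v(w_k-w_{k_{j'}})=1+v(j-j')$ for $j'\ne j$, put $c(j)=0$,
and put $e_n=\sum_{j'}m_n(j')c(j')$. We use the following results of Liu, Truong,
Xiao and Zhao.
\begin{itemize}
\item[(G1)] There is an integer $\mu\ge1$ such that, for every $w$, the positive
slopes of $P(w,T)$ are those of the ghost series, each repeated $\mu$ times
\cite[Theorem~1.3]{L2}. If $\bar r|_G$ is non-split, then
$\mu=\dim S_{a+2}(\Gamma_0(N))_{\bar r}$.
\item[(G2)] $e_{j+i}-e_{j-i}=(k-2)i$ for $0\le i\le D$
\cite[Proposition~4.18]{L1}.
\item[(G3)] At $w_k$, the first $d$ slopes of the ghost series are at most
$(k-1)/(p+1)$, the next $2D$ equal $(k-2)/2$, and the rest are at least
$p(k-1)/(p+1)$ \cite[Propositions~4.18 and~4.28]{L1}.
\end{itemize}
For example, $\mu=1$ for the form $\Delta$ of level $1$ when $p=17$ or $19$.
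Indeed $\Delta$ is ordinary at these primes, and its reduction is non-split at $p$
by \cite{Gro}, as there are no cusp forms of level $1$ and weight $6$ or $8$.

As $j$ increases, $D$ takes every large integer value. We choose $j$ so that
\emph{$D$ is a power of $p$}. Put $\Delta_n=e_{n+1}-e_n$.

\begin{lemma}\label{ghost}
We have $\Delta_d=k/(p+1)+O(\log k)$, and $\Delta_{d+i}\ge\Delta_d+1$ for $0<i<D$.
\end{lemma}
\begin{proof}
Let $j^+(n)$ be the largest $j'$ with $d_{j'}\le n$, and let $j^-(n)$ be the least
$j'$ with $2j'-d_{j'}>n$. Then
$$\Delta_n=\sum_{n<j'\le j^+(n)}c(j')-\sum_{j^-(n)\le j'\le n}c(j').$$
Up to $O(1)$, the numbers $j^-(d)$, $d$ and $j^+(d)$ are $j/p$, $2j/(p+1)$ and $j$.
For $n=d$, each sum is $p/(p-1)$ times its length, up to $O(\log k)$. This gives
the first claim. Next, $j^+(d)\ge j$ and $j^+(n+1)-j^+(n)\ge\min(a+2,p-1-a)\ge4$.
Also $c(d+i)=1+v(D-i)=1+v(i)$ for $0<i<D$. Hence the integer
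$\Delta_{d+i}-\Delta_d$ is at least $4i-2(i+v(i!))>0$.
\end{proof}

\begin{theorem}\label{sharp}
For arbitrarily large $k$ there is a connected smooth curve $Y\to\E_N$ which $a_p$
presents as a finite cover, of degree at most $\mu$, of an annulus
$$\frac k{p+1}+O(\log k)\le v(a_p)\le\frac{pk}{p+1}-O(\log k).$$
\end{theorem}
\begin{proof}
Put $\lambda=(k-2)/2-\Delta_d$ and $R=\lambda-\lceil C_1\lg k\rceil$, where $C_1$
is a large constant. Write $T=zp^{-(k-2)/2}$, and let $A$ be the annulus
$|v(z)|\le R$. Thus $v(z)=\eta$ corresponds to the slope $h=(k-2)/2-\eta$. By
Lemma~\ref{ghost}, these slopes lie strictly between $(k-1)/(p+1)$ and
$p(k-1)/(p+1)$.

By (G1) and (G3), the zeros of $P(w_k,T)$ in $A$ all come from forms of slope
$(k-2)/2$. These forms are classical \cite{Col}. They are $p$-new, since an oldform
of this slope would have a twin of slope $k/2$. So $U_p^2=p^{k-2}$ on them, and the
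zeros are at $z=\pm1$, with multiplicities $n_\pm$ say. Near $(w_k,\pm1)$, the
series $P$ is a unit times $\det(1-TU(w))$, for a matrix $U(w)$ of size $n_\pm$
which is scalar at $w_k$. Hence $P$ vanishes to order $n_\pm$ there, as a function
of two variables. It follows that
$$Q(u,z)=\frac{P\bigl(w_k+u(z-z^{-1}),\,T\bigr)}{P(w_k,T)}=\sum_{i\ge0}Q_i(z)u^i$$
is analytic for $z\in A$ and $v(u)\ge\lambda-1$.

We claim that the Gauss valuation of $Q$ on $v(u)=x\ge\lambda-1$, $v(z)=\eta$ is
\begin{equation}\label{gauss}
\mu\min(0,x-\lambda).
\end{equation}
This Gauss point corresponds to the one on $v(w-w_k)=s$, $v(z)=\eta$, where
$s=x-|\eta|\ge C_1\lg k-1$. The multiplicity of the slope $0$ does not depend on
$w$. So by (G1) it is enough to show that, whenever $v(w-w_k)=s$,
$$\min_n\bigl(v(g_n(w))-nh\bigr)-\min_n\bigl(v(g_n(w_k))-nh\bigr)=\min(0,x-\lambda).$$
Both minima are at most $0$, and $v(g_n(w))\ge\deg g_n\gg n^2$, so we may ignore
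$n>k^2$. For $n\le k^2$, the zeros of $g_n$ have $c(j')\le2\lg k+O(1)<s$. Hence
$v(g_n(w))=e_n+m_n(j)s$, and only the terms with $d<n<2j-d$ differ in the two
minima.

Suppose $\eta\ge0$. The second minimum is attained at $n=d$, by (G3). In the first
minimum, the term $n=j+i$ is no smaller than the term $n=j-i$ for $0\le i\le D$, by
(G2). For $0\le i\le D$, the term $n=d+i$ exceeds the term $n=d$ by
$$i(x-\lambda)+\sum_{0\le i'<i}(\Delta_{d+i'}-\Delta_d).$$
By Lemma~\ref{ghost} this is least when $i=0$ or $i=1$, which proves the claim. The
case $\eta\le0$ is the same after the reflection $n\mapsto2j-n$, again by (G2).

Write $v_\eta$ for the Gauss valuation on $v(z)=\eta$. By \eqref{gauss},
$$v_\eta(Q_i)+i\lambda\ge\max(0,i-\mu),\qquad v_\eta(Q_\mu)+\mu\lambda=0$$
for all $\eta$. In particular $v_\eta(Q_\mu)$ is constant, so $Q_\mu$ is a unit on
$A$ once we replace $R$ by $R-1$. By Weierstrass preparation, the zero locus $Z$ of
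$Q$ in $\{v(u)\ge\lambda\}\times A$ is finite and flat of degree $\mu$ over $A$.

The curve $Z$ maps to the spectral curve $P=0$. The corresponding part of the
eigencurve is finite and surjective over the spectral curve. Let $Y$ be the
normalisation of a one-dimensional irreducible component of the fibre product; it
is finite and surjective over $A$. The number of eigenforms above a point $(w,T)$
is at most the multiplicity of $T$ as a root of $P(w,\cdot)$. No component of $Z$
has $w$ or $z$ constant. So, for all but finitely many $z$, this multiplicity
equals that of $u$ as a root of $Q(\cdot,z)$. Hence $Y\to A$ has degree at most
$\mu$.
\end{proof}

We deduce that our main theorems are sharp.

\begin{cor}
If $\mu=1$, for example if $N=1$ and $p=17$ or $19$, then $\E_N$ receives maps from
annuli with $|m|=1$, with $H$ arbitrarily large, and with modulus
$(1-1/p)H-O(\log H)$. For every $p\ge11$, neither the constant $p$ nor the constant
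$(p-1)/(p+1)$ in Theorem~\ref{main}(ii) can be lowered, however large $C$ is taken.
\end{cor}
\begin{proof}
If $\mu=1$ then $Y\cong A$, which gives the first assertion. In general let
$M=\lceil\sqrt k\,\rceil$. Remove a collar of modulus $\mu M$ from each end of $A$
to get $A'$, and let $Y'$ be a connected component of the preimage of $A'$ in $Y$.
It maps onto $A'$. Each $a_\ell$ satisfies a monic equation of degree at most $\mu$,
whose coefficients are bounded by $1$ on $A$ and hence constant modulo $p^{\mu M}$
on $A'$. So $a_\ell$ maps $Y'$ into a finite union of discs of radius $p^{-M}$, and
by connectedness into one of them. Thus the eigenforms on $Y'$ are all congruent
modulo $p^M$.

Choose two of them near opposite ends of $A'$, with $h>h'$ and $h+h'\notin\Z$. Their
weights satisfy $v(w-w_k)\ge M$, so for large $k$ the integer in Theorem~\ref{main}
must be $k$ itself. Alternative (i) fails, while $h/h'\to p$ and
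$(h-h')/(k-1)\to(p-1)/(p+1)$ as $k\to\infty$.
\end{proof}

\end{document}
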